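\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Sharp Ramsey Theorem\\
for Admissible Colorings of Ordered Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(f(k)\) be the least number of vertices that forces a red--blue ordered clique to have an admissible \(k\)-vertex subset. Hu, Lyu and Yang proved that \(f(k)=\lfloor k^2/4\rfloor+1\), as conjectured by Brada\v{c}, Liu, Wu and Xu. In this note, we give a simpler proof. Their analysis of longest paths and their splicing lemma are replaced by a short induction, in which we delete the vertices that have no blue edge to the right.
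\end{abstract}

\section{Introduction}

A theorem of Nikiforov \cite{Nik} says that an \(n\)-vertex graph of positive \(K_r\)-density contains a blow-up of \(K_r\) with parts of order \(\Omega(\log n)\). Brada\v{c}, Liu, Wu and Xu \cite{BLWX} asked which clique densities force much larger blow-ups in restricted classes of graphs. For complements of ordered graphs without a long induced monotone path, they bounded the answer by a Ramsey-type parameter \(f(k)\), which is the subject of this note.

The following notions come from \cite{BLWX}. Let \(V\) be a finite set, linearly ordered from left to right, and color each edge of the complete graph on \(V\) red or blue. For \(X\subseteq V\), a \emph{red consecutive pair} of \(X\) consists of two vertices of \(X\) that are joined by a red edge and have no vertex of \(X\) between them. The \emph{dependency digraph} \(D(X)\) has vertex set \(X\). Its arcs are \(w\to x\) and \(w\to y\), for every red consecutive pair \(\{x,y\}\) of \(X\) and every \(w\in X\setminus\{x,y\}\) such that \(wx\) and \(wy\) are both blue. We call \(X\) \emph{admissible} if \(D(X)\) has no directed cycle, cycles of length two included. This property depends only on the order and the coloring induced on \(X\). Finally, \(f(k)\) is the least \(N\) for which every coloring with \(|V|=N\) has an admissible set of order \(k\).

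Brada\v{c} et al.\ determined \(f(k)\) up to a factor of two.

\begin{theorem}[\cite{BLWX}]\label{thm:previous}
For every integer \(k\geq3\),
\[
  \left\lfloor\frac{k^2}{4}\right\rfloor+1\leq f(k)\leq\binom{k}{2}+1.
\]
\end{theorem}

They conjectured that the lower bound is the true value. Hu, Lyu and Yang \cite{HLY} proved this; we include the trivial cases \(k=1,2\) in the statement.

\begin{theorem}[\cite{HLY}]\label{thm:main}
For every positive integer \(k\),
\[
  f(k)=\left\lfloor\frac{k^2}{4}\right\rfloor+1.
\]
\end{theorem}

The proof in \cite{HLY} is the only earlier one we know. Following \cite{BLWX}, it sorts the vertices into layers according to the longest increasing blue path starting at each of them. It then determines how a longest blue path crosses the layers, and splices an initial piece of that path, a largest layer and a second blue path. The main work is to show that the resulting set is admissible, which takes a separate argument for each of its three parts.

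We give a simpler proof of the upper bound. It needs no vertex labels and no longest path, and it uses only two immediate reasons for acyclicity: all arcs point to the right, or a source has been added to an acyclic digraph. The induction is modeled on the usual proof of Mirsky's theorem \cite{Mir}, which deletes the maximal elements of a poset. Remark~\ref{rem:comparison} explains what our argument shares with \cite{BLWX,HLY}.

Section~2 contains two observations on admissible sets and the known construction for the lower bound. Section~3 contains the induction and the proof of Theorem~\ref{thm:main}, which uses no outside result.

\section{Preliminaries}

A \emph{blue path} is a nonempty set \(\{p_1<\cdots<p_a\}\subseteq V\) in which all the edges \(p_ip_{i+1}\) are blue. Put
\[
  Z=Z(V)=\{z\in V:\text{there is no }v\in V\text{ with }v>z\text{ and }zv\text{ blue}\}.
\]

\begin{lemma}\label{lem:two}
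In every coloring, the set \(Z\) has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item If \(P\) is a blue path, then \(P\cup Z\) is admissible.
  \item If \(X\subseteq V\setminus Z\) is nonempty and admissible, then \(X\cup\{v\}\) is admissible for some \(v\in V\setminus X\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two vertices of \(P\) that are consecutive in \(P\cup Z\) are joined in blue, so every red consecutive pair of \(P\cup Z\) contains some \(z\in Z\). A vertex of \(P\cup Z\) joined in blue to both members of the pair lies to the left of \(z\), and hence to the left of both, as they are consecutive. Thus all arcs of \(D(P\cup Z)\) point to the right.

(ii) The last vertex \(x\) of \(X\) is not in \(Z\), so \(xv\) is blue for some \(v>x\). The sets \(X\) and \(X\cup\{v\}\) have the same red consecutive pairs. Hence \(D(X\cup\{v\})\) arises from \(D(X)\) by adding a vertex with no incoming arc.
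\end{proof}

For the lower bound we repeat the construction and the argument of \cite[Proposition~2.3]{HLY}.

\begin{proposition}[\cite{BLWX,HLY}]\label{prop:lower}
For every positive integer \(k\), we have \(f(k)>\lfloor k^2/4\rfloor\).
\end{proposition}

\begin{proof}
The case \(k=1\) is trivial. For \(k\geq2\), split \(\lfloor k^2/4\rfloor\) ordered vertices into \(\lfloor k/2\rfloor\) intervals of order \(\lceil k/2\rceil\), and make an edge red exactly when its ends lie in the same interval. If a set \(X\) meets two intervals in at least two vertices each, then it has a red consecutive pair in each of them, say \(\{x,x'\}\) and \(\{y,y'\}\), and \(x\to y\to x\) is a cycle in \(D(X)\). So an admissible set has at most \(\lceil k/2\rceil+\lfloor k/2\rfloor-1=k-1\) vertices.
\end{proof}

\section{Proof of the Main Theorem}

The induction builds a blue path alongside the admissible set.

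\begin{lemma}\label{lem:induction}
For every coloring with \(V\neq\varnothing\), there are positive integers \(a,b\) with \(ab\geq|V|\) such that \(V\) contains a blue path of order \(a\) and an admissible set of order \(a+b-1\).
\end{lemma}

\begin{proof}
We use induction on \(|V|\). The set \(Z=Z(V)\) is nonempty, since it contains the last vertex. If \(Z=V\), then all edges are red and \(D(V)\) has no arcs, so we take \(a=1\) and \(b=|V|\).

Otherwise, by induction, \(V\setminus Z\) contains a blue path \(P\) of order \(a\) and an admissible set \(X\) of order \(a+b-1\), where \(a,b\geq1\) and \(ab\geq|V|-|Z|\). We claim that
\[
  a'=a+1,\qquad b'=\max\{b,|Z|\}
\]
work for \(V\). First, \(a'b'\geq ab+|Z|\geq|V|\). Next, the last vertex of \(P\) is not in \(Z\), so \(P\) extends to a blue path of order \(a'\). Finally, Lemma~\ref{lem:two} gives admissible sets \(P\cup Z\) and \(X\cup\{v\}\), of orders \(a+|Z|\) and \(a+b\). The larger of these orders is \(a'+b'-1\).
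\end{proof}

\begin{remark}\label{rem:comparison}
The sets \(Z\) arising in successive rounds of the induction are the layers of \cite{BLWX}, and Lemma~\ref{lem:two}(ii) is a one-step version of their device of appending a blue path to a layer. The final values of \(a\) and \(b\) are the number of layers and the order of a largest layer. Thus the quantity \(a+b-1\) is that of the splicing lemma \cite[Lemma~3.1]{HLY}, and unwinding the induction gives a set of the shape found there. The saving is in the proof of admissibility. The union of a blue path and a general layer can fail to be admissible \cite[Remark~3.2]{HLY}, which is the obstacle that splicing overcomes. The induction never meets this obstacle, because it merges a path only with the current set \(Z\), and for \(Z\) every blue path works.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lower}, it is enough to find an admissible set of order \(k\) whenever \(|V|>k^2/4\). The integers \(a,b\) of Lemma~\ref{lem:induction} satisfy
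\[
  (a+b)^2\geq4ab\geq4|V|>k^2,
\]
so there is an admissible set \(X\) of order \(a+b-1\geq k\). Let \(Y\) consist of the first \(k\) vertices of \(X\). Vertices consecutive in \(Y\) are consecutive in \(X\), so \(D(Y)\subseteq D(X)\) and \(Y\) is admissible.
\end{proof}

We close with the application to blow-ups, already noted in \cite{HLY}. Let \(g(k)\) be the least \(r\) with the following property: if an \(n\)-vertex ordered graph has no induced monotone path on \(2k\) vertices and its complement has \(K_r\)-density bounded away from zero, then the complement contains a biclique with parts of order \(\Omega(n/\log n)\). By \cite[Theorems~1.4 and~3.2]{BLWX}, we have \(\lfloor k^2/4\rfloor<g(k)\leq f(k)\) for \(k\geq3\), and Theorem~\ref{thm:main} closes the gap.

\begin{corollary}[\cite{HLY}]
For every integer \(k\geq3\), we have \(g(k)=\lfloor k^2/4\rfloor+1\).
\end{corollary}

\end{document}
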